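# Boundary values of vector-valued Dirichlet series: a trichotomy and a threshold at p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Defant, Marceca and Schoolmann proved that $\mathcal H_p(\lambda,X)=\mathcal H_p^+(\lambda,X)$ if $X$ has the analytic Radon–Nikodym property (ARNP), and only if $X$ contains no copy of $c_0$. Among divisor-closed frequencies, we determine exactly when ARNP is necessary and exactly when the absence of $c_0$ is sufficient. There is a third case, which includes ordinary Dirichlet series supported on squarefree integers. We also construct an integer frequency and a Banach space for which the equality holds if and only if $p\ge2$. Consequently, the type I and type II $\Lambda$-Radon–Nikodym properties differ, even for a set of positive integers.

## 1. Introduction

Banach spaces are complex. A *frequency* is a sequence $0\le\lambda_1<\lambda_2<\cdots\to\infty$. Let $G$ be the compact dual of a countable discrete subgroup of $\mathbb R$ containing $\lambda$ (any countable subgroup, given the discrete topology). Let $h_x$ be the character of $G$ associated with $x$.

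A series $D=\sum a_ne^{-\lambda_ns}$ belongs to $\mathcal H_p(\lambda,X)$ if $\sum a_nh_{\lambda_n}$ is the Fourier series of a Bochner function $f\in L^p(G,X)$. In that case $\|D\|_p=\|f\|_p$. It belongs to $\mathcal H_p^+(\lambda,X)$ if its translates $D_\sigma=\sum a_ne^{-\sigma\lambda_n}e^{-\lambda_ns}$, $\sigma>0$, lie in $\mathcal H_p(\lambda,X)$ and $\|D\|_p^+=\sup_\sigma\|D_\sigma\|_p<\infty$. These spaces do not depend on the choice of $G$. Put

$$\mathscr C_p(\lambda)=\{X:\ \mathcal H_p(\lambda,X)=\mathcal H_p^+(\lambda,X)\}.$$

Let $\mathscr A$ be the class of spaces with ARNP, and $\mathscr N$ the class of spaces containing no copy of $c_0$.

### Previous results

Determining $\mathscr C_p(\lambda)$ is Question I and Aspect II of [CDMS]. The main coincidence theorem there (Theorem 3.6 with Remark 3.7) states that

$$\mathscr A\subset\mathscr C_p(\lambda)\subset\mathscr N\qquad(1\le p\le\infty).\tag{1}$$

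The first inclusion is an equality for $\lambda=(n)$ [BD] and for $\lambda=(\log n)$ [DP]. The second is an equality for $\mathbb Q$-linearly independent frequencies [CDMS, Theorem 3.10].

For integer frequencies, $\mathscr C_\infty(\lambda)$ and $\mathscr C_1(\lambda)$ are the classes with the type I and type II $\lambda$-Radon–Nikodym properties of Edgar and Dowling [Do]. This follows from [CDMS, Theorems 3.3 and 3.11] and the F. and M. Riesz theorem. Dowling showed that for infinite Sidon sets both classes equal $\mathscr N$. Randrianantoanina and Saab [RS] considered whether the two properties pass from $X$ to $L^p(X)$, and proved this for type II and Riesz sets. I know of no earlier example separating the two types.

### New results

Let $(b_j)_{j\ge1}$ be $\mathbb Q$-linearly independent positive numbers. Let $\Lambda\subset\mathbb N_0^{(\mathbb N)}$ be a set of finitely supported multi-indices such that the numbers $\sum_j\alpha_jb_j$, $\alpha\in\Lambda$, form a frequency $\lambda(\Lambda)$. Here we take $G=\mathbb T^{\mathbb N}$, with characters $z^\alpha$.

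Order multi-indices coordinatewise, and call $\Lambda$ *divisor-closed* if $\beta\le\alpha\in\Lambda$ implies $\beta\in\Lambda$. This class contains $(n)$, $(\log n)$ and, after adjoining $0$, every $\mathbb Q$-linearly independent frequency.

**Theorem A.** *Let $\Lambda$ be divisor-closed, $\lambda=\lambda(\Lambda)$ and $1\le p\le\infty$.*

* *(a) If $\Lambda$ contains a ray $\{ke_j:k\ge0\}$, then $\mathscr C_p(\lambda)=\mathscr A$.*
* *(b) If $\Lambda$ contains no infinite chain, then $\mathscr C_p(\lambda)=\mathscr N$.*
* *(c) In every other case, $\mathscr A\subsetneq\mathscr C_p(\lambda)\subsetneq\mathscr N$.*

For example, consider ordinary Dirichlet series supported on an infinite divisor-closed set $A\subset\mathbb N$. ARNP is necessary exactly when $A$ contains all powers of some prime. It can be weakened to the absence of $c_0$ exactly when $A$ has no infinite divisibility chain. The squarefree integers fall under (c).

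**Theorem B.** *There is a separable Banach space $X_0$ without ARNP such that:*

* *(i) $X_0\in\mathscr C_p(\lambda(\Lambda))$ for all $1\le p\le\infty$, whenever $\sup_{\alpha\in\Lambda}\alpha_j<\infty$ for each $j$;*
* *(ii) $X_0\in\mathscr C_p(\lambda)$ for all $2\le p\le\infty$, whenever each $d\ne0$ has only finitely many representations $d=\lambda_i-\lambda_j$. In particular, this holds if $\lambda_{n+1}-\lambda_n\to\infty$.*

The exponent $2$ is sharp, however fast the gaps grow.

**Theorem C.** *For every positive sequence $(\kappa_n)$ there is a frequency of positive integers with $\lambda_{n+1}-\lambda_n\ge\kappa_n$ such that*

$$\mathscr C_p(\lambda)=\mathscr A\quad(1\le p<2),\qquad \mathscr A\subsetneq\mathscr C_p(\lambda)\subsetneq\mathscr N\quad(2\le p\le\infty).$$

*Moreover, $X_0\in\mathscr C_p(\lambda)$ if and only if $p\ge2$, and $L^1(\mathbb T,X_0)\notin\mathscr C_\infty(\lambda)$.*

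Thus type I does not imply type II, and type I does not pass to Bochner spaces.

By [CDMS, Theorem 3.11], $X\in\mathscr C_1(\lambda)$ is the $X$-valued F. and M. Riesz theorem for $\lambda$. For frequencies satisfying Bohr's theorem, including all subfrequencies of $(n)$ and $(\log n)$, $X\in\mathscr C_\infty(\lambda)$ is the Hedenmalm–Lindqvist–Seip identity $\mathcal D_\infty(\lambda,X)=\mathcal H_\infty(\lambda,X)$ [CDMS, Theorem 4.7]. The results therefore apply to these two statements as well. We do not classify arbitrary frequencies, nor describe the intermediate classes geometrically.

## 2. Tools

We use the following facts from [CDMS, §§2.4–2.5 and Corollary 3.4].

**(F1)** $\mathcal H_p(\lambda,X)$ is isometrically a closed subspace of the Banach space $\mathcal H_p^+(\lambda,X)$. They coincide for $X=\mathbb C$.

**(F2)** There are probability measures $\pi_\sigma$ on $G$ with $\widehat{\pi_\sigma}(h_x)=e^{-\sigma|x|}$. For $p<\infty$ and $f\in L^p(G,X)$, we have $f*\pi_\sigma\to f$ in norm as $\sigma\to0$.

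**(F3)** There are measures $\mu_x$, $x>0$, of uniformly bounded norm, with $\widehat{\mu_x}(h_{\lambda_n})=(1-\lambda_n/x)_+$. A series lies in $\mathcal H_p^+(\lambda,X)$ if and only if its Riesz means $\sum(1-\lambda_n/x)_+a_nh_{\lambda_n}$ are bounded in $L^p(G,X)$.

By (F2) and Fatou's lemma, $\mathcal H_q^+\cap\mathcal H_1=\mathcal H_q$. Hence

$$\mathscr C_p(\lambda)\subset\mathscr C_q(\lambda)\qquad(p\le q).\tag{2}$$

Also, $\mathscr C_p(\lambda)\subset\mathscr C_p(\lambda')$ for every subfrequency $\lambda'$ of $\lambda$.

We need four classical theorems.

**(T1)** [BP] If $X\in\mathscr N$ and the finite subsums of $\sum x_k$ are uniformly bounded, then the series converges. If $Z$ contains no copy of $\ell_1$, then $Z^*\in\mathscr N$.

**(T2)** [Kw] If $X\in\mathscr N$, then $L^1(G,X)\in\mathscr N$.

**(T3)** [Ed] $X$ has ARNP if and only if every $L^1$-bounded analytic martingale $f_n(\theta)=\sum_{i\le n}\theta_iv_i(\theta_1,\dots,\theta_{i-1})$ on $\mathbb T^{\mathbb N}$, with values in $X$, converges almost surely.

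**(T4)** [DFJP] (see also [GM]) Let $W$ be a bounded subset of a separable Banach space $E$. Suppose every sequence in $W$ has a weakly Cauchy subsequence. Then there are a separable Banach space $Z$ containing no copy of $\ell_1$ and a bounded operator $J:Z\to E$ with $W\subset J(B_Z)$.

## 3. When the absence of $c_0$ suffices

We prove a criterion for arbitrary frequencies. The proof adapts the countable-spectrum method of Loomis and the $c_0$ argument of Kadets [Ka]. Related localizations for scalar thin sets are due to Meyer and Lust-Piquard.

Let $\Delta$ be a dense subgroup of $G$, and let $\widehat\Delta$ be its dual as a discrete group. For $U\subset\widehat\Delta$, let $\lambda_U$ consist of those $\lambda_n$ with $h_{\lambda_n}|_\Delta\in U$.

**Proposition 1.** *Let $X\in\mathscr N$. Suppose that all but countably many $\chi\in\widehat\Delta$ have a neighbourhood $U$ such that $\lambda_U$ is finite or $X\in\mathscr C_1(\lambda_U)$. Then $X\in\mathscr C_1(\lambda)$.*

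*Proof.* Write $E=\mathcal H_1(\lambda,X)$ and $E^+=\mathcal H_1^+(\lambda,X)$, and suppose $Q=E^+/E\neq0$. Translation $\tau_g$ multiplies $a_n$ by $h_{\lambda_n}(g)$ and acts isometrically on all three spaces. An element $\nu\in\ell_1(\Delta)$ acts as $\sum\nu(d)\tau_d$. It multiplies $a_n$ by $\hat\nu(h_{\lambda_n}|_\Delta)$, where $\hat\nu(\chi)=\sum\nu(d)\chi(d)$.

*Step 1: an eigenvector.* Let $I$ be the closed ideal of those $\nu$ that act as zero on $Q$. Let $S\subset\widehat\Delta$ be the common zero set of their transforms. Then $S$ is nonempty and compact, and $I$ contains every $\nu$ whose transform vanishes near $S$ [Ru, §7.2].

If $\chi$ has a neighbourhood $U$ as in the hypothesis, choose $\nu$ with $\hat\nu(\chi)=1$ and $\hat\nu=0$ off $U$. Then $\nu E^+\subset E$, so $\chi\notin S$. Thus $S$ is countable and has an isolated point $\chi$.

Choose $\nu$ with $\hat\nu(\chi)=1$ and $\hat\nu=0$ near $S\setminus\{\chi\}$. Then $\nu Q\ne0$. Since points are sets of spectral synthesis, $(\delta_d-\chi(d)\delta_e)*\nu\in I$ for every $d\in\Delta$. So there is $D\in E^+\setminus E$ such that, with $T_d=\overline{\chi(d)}\tau_d$,

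$$y_d:=T_dD-D\in E\qquad(d\in\Delta).$$

*Step 2: continuity.* Give $\Delta$ the totally bounded group topology induced by $d\mapsto(d,\chi(d))\in G\times\mathbb T$. For $y\in E$ we have $T_dy\to y$ as $d\to e$. We claim that $y_d\to0$ as $d\to e$.

Otherwise there is $\delta>0$ for which we can choose $d_1,d_2,\dots$ successively with

$$\|y_{d_k}\|\ge\delta,\qquad \|T_{d_k}y_{d_A}-y_{d_A}\|\le2^{-k}\quad\text{for all }A\subset\{1,\dots,k-1\},$$

where $d_A=\prod_{i\in A}d_i$. The identity $y_{dd'}=T_{d'}y_d+y_{d'}$ and induction give $\|y_{d_A}-\sum_{k\in A}y_{d_k}\|\le1$ for every finite $A$. So all finite subsums of $\sum y_{d_k}$ have norm at most $2\|D\|+1$. Since $E$ embeds in $L^1(G,X)$, this contradicts (T1) and (T2).

*Step 3: conclusion.* By Step 2, the orbit $\{\tau_dD:d\in\Delta\}$ is totally bounded. Its closed convex hull $K$ is norm compact. Hence $K$ is closed under coefficientwise convergence, and on $K$ that convergence agrees with norm convergence.

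It follows that $K$ contains $\tau_gD$ for all $g\in G$, and also the averages $D_\sigma=\int\tau_gD\,d\pi_\sigma(g)$. Therefore $D_\sigma\to D$ in norm. As $D_\sigma\in E$, we get $D\in E$, a contradiction. ∎

**Proof of Theorem A(b).** Let $\alpha$ lie in the closure of $\Lambda$ in the compact space $(\mathbb N_0\cup\{\infty\})^{\mathbb N}$. Every $\beta\in\mathbb N_0^{(\mathbb N)}$ with $\beta\le\alpha$ belongs to $\Lambda$. Since there is no infinite chain, $\alpha\in\mathbb N_0^{(\mathbb N)}$, and so $\alpha\in\Lambda$. Thus $\Lambda$ is compact.

Let $\Delta$ consist of the points of $\mathbb T^{\mathbb N}$ with all but finitely many coordinates equal to $1$. The natural map $\Lambda\to\widehat\Delta$ is continuous, so its image is countable and compact. Every point outside this image has a neighbourhood $U$ with $\lambda_U$ empty. Apply Proposition 1, (1) and (2). ∎

**Example.** For fixed primes $q_1,\dots,q_r$, let $\lambda$ enumerate the integers $q_1^{k_1}\cdots q_r^{k_r}$. Then $\mathscr C_p(\lambda)=\mathscr N$ for all $p$. Indeed, take for $\Delta\subset\mathbb T$ the roots of unity of order a power of $q_r$, so that $\widehat\Delta$ is the group of $q_r$-adic integers. Each nonzero point has a neighbourhood of constant valuation. There $\lambda_U$ is a dilate of the corresponding set for $r-1$ primes, and induction applies.

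## 4. The space $X_0$

The construction is modelled on James's tree space [Ja] and uses real interpolation as in [DFJP]. The edges of the tree carry complex phases.

Let $\mathcal T$ be the tree of finite sequences $t=(t_1,\dots,t_n)$, $n\ge0$, where $t_k$ is a $2^k$-th root of unity. Write $|t|=n$. Let $B$ be the set of infinite such sequences, and let $s|k$ denote the initial segment of $s$ of length $k$.

The *cone* $[t]$ consists of all $s\in\mathcal T\cup B$ that begin with $t$. The cones and their complements generate a compact metrizable topology on $\mathcal T\cup B$. For $s\in\mathcal T\cup B$ define

$$\psi_s=\sum_{0\le k<|s|}s_{k+1}\,e_{s|k}\in\ell_\infty(\mathcal T),$$

where $e_t$ are the unit vectors and the sum is pointwise. Each map $s\mapsto\psi_s(t)$ is continuous.

Let $V$ consist of the pointwise integrals $v=\int\psi_s\,d\mu(s)$, where $\mu$ is a complex measure on $\mathcal T\cup B$. Put $\|v\|_V=\inf\|\mu\|$. The unit ball of $V$ is pointwise compact, and

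$$\sum_{|t|=n}|v(t)|\le\|v\|_V\qquad(n\ge0).\tag{3}$$

For $x\in\ell_\infty(\mathcal T)$ set

$$|x|_j=\inf_{v\in V}\big(2^{-j}\|v\|_V+2^j\|x-v\|_\infty\big),\qquad\|x\|^2=\sum_{j\ge0}|x|_j^2,$$

and define

$$\widetilde X=\{x:\|x\|<\infty\},\qquad X_0=\widetilde X\cap c_0(\mathcal T).$$

Each $|\cdot|_j$ is equivalent to the supremum norm, $|\cdot|_0=\|\cdot\|_\infty$, and $\|v\|\le2\|v\|_V$. The space $X_0$ is the diagonal in the $\ell_2$-sum of the spaces $(c_0(\mathcal T),|\cdot|_j)$, so it is a separable Banach space. By pointwise compactness of the balls of $V$ and $\ell_\infty$, each $|\cdot|_j$ is lower semicontinuous under pointwise convergence. Hence so is $\|\cdot\|$.

**Lemma 2.** *$X_0$ fails ARNP.*

*Proof.* For $\theta\in\mathbb T^{\mathbb N}$, let $\hat\theta_k$ be a $2^k$-th root of unity nearest to $\theta_k$. Then $f_n(\theta)=\sum_{k=1}^n\theta_ke_{\hat\theta|(k-1)}$ is an analytic martingale in $X_0$. Since $e_t=\psi_{(t,1)}-\psi_t$ has $V$-norm at most $2$,

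$$\|f_n(\theta)-\psi_{\hat\theta|n}\|_V\le2\sum_k|\theta_k-\hat\theta_k|\le2\pi.$$

So the martingale is uniformly bounded. Its increments have norm at least $1$, and (T3) applies. ∎

The next lemma shows that the part of $x\in\widetilde X$ "at infinity" is purely atomic. For $t\in\mathcal T$, let $\zeta_t(x)$ be the label $\zeta$ that maximizes $|x(t,\zeta)|$ over the children $(t,\zeta)$ of $t$. Ties are broken in a fixed order.

**Lemma 3.** *For $x\in\widetilde X$ and $\gamma\in B$, the limit*

$$c_\gamma(x)=\lim_n\overline{\gamma_{n+1}}\,x(\gamma|n)$$

*exists, and $\sum_\gamma|c_\gamma(x)|^2\le3\|x\|^2$. Define measures on $B$ by*

$$m_x=\sum_\gamma|c_\gamma(x)|^2\delta_\gamma,\qquad\nu_x=\sum_\gamma c_\gamma(x)^2\delta_\gamma.$$

*Then, for every $u\in\mathcal T$,*

$$m_x([u])=\lim_n\sum_{t\in[u],\,|t|=n}|x(t)|^2,\qquad \nu_x([u])=\lim_n\sum_{t\in[u],\,|t|=n}\big(\overline{\zeta_t(x)}\,x(t)\big)^2.\tag{4}$$

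*In particular, $x\in X_0$ if and only if $m_x=0$.*

*Proof.* Consider two properties of $x$:

* (P1) all the limits $c_\gamma(x)$ exist;
* (P2) $x(t^i)\to0$ whenever nodes $t^i$ converge to some $\gamma\in B$ and none of them lies on $\gamma$.

For $v=\int\psi_s\,d\mu$ both hold, with $c_\gamma(v)=\mu\{\gamma\}$, because $|\mu|([\gamma|n]\setminus\{\gamma\})\to0$. Both pass to uniform limits. Since $\operatorname{dist}_\infty(x,V)\le2^{-j}|x|_j\to0$, they hold for every $x\in\widetilde X$.

For $4^j\le i<4^{j+1}$ put $\rho_i=2^{-j}|x|_j$. Then $\sum\rho_i^2=3\|x\|^2$. By (3), the $i$-th largest value of $|x|$ on any level of the tree is at most

$$\inf_{v\in V}\big(\|v\|_V/i+\|x-v\|_\infty\big)\le\rho_i.$$

Finitely many distinct branches eventually separate, so $\sum|c_\gamma(x)|^2\le3\|x\|^2$.

Fix $\varepsilon>0$, and let $B_\varepsilon$ be the finite set where $|c_\gamma(x)|\ge\varepsilon$. On all sufficiently deep levels, every node not on a branch in $B_\varepsilon$ satisfies $|x(t)|\le\varepsilon$. Otherwise a sequence of offending nodes would converge to some $\gamma\in B$. By (P2), all but finitely many would lie on $\gamma$, forcing $\gamma\in B_\varepsilon$, which is impossible.

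The nodes off $B_\varepsilon$ therefore contribute at most $\sum_i\min(\rho_i,\varepsilon)^2$ in absolute value to either sum in (4). This bound tends to $0$ with $\varepsilon$.

For $\gamma\in B_\varepsilon$, (P1) and (P2) give $\zeta_{\gamma|n}(x)=\gamma_{n+1}$ for large $n$. So the terms at $t=\gamma|n$ tend to $|c_\gamma(x)|^2$ and $c_\gamma(x)^2$, respectively. This proves (4). Taking $u$ to be the root gives the last assertion. ∎

Call $F:G\to\widetilde X$ *admissible* if its coordinates $F_t$ are measurable, $\int\|F\|<\infty$, and $(\widehat{F_t}(h))_{t\in\mathcal T}\in X_0$ for every character $h$. The function $\|F\|$ is measurable by lower semicontinuity.

**Lemma 4.** *(a) Let $p<\infty$ and $D=\sum a_ne^{-\lambda_ns}\in\mathcal H_p^+(\lambda,X_0)$. There is an admissible $F$ with $\|F\|\in L^p$ and $F_t\sim\sum_na_n(t)h_{\lambda_n}$ for all $t$. If $m_{F(z)}=0$ almost everywhere, then $D\in\mathcal H_p(\lambda,X_0)$.*

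*(b) If $F$ is admissible and $\gamma\in B$ is fixed, then $c_\gamma(F(z))=0$ almost everywhere.*

*Proof.* (a) The scalar case of (F1) provides the functions $F_t$. The function representing $D_\sigma$ has coordinates $F_t*\pi_\sigma$. Along a suitable sequence $\sigma\to0$, these converge almost everywhere to $F_t$, simultaneously for all $t$. Lower semicontinuity and Fatou's lemma give $\|F\|\in L^p$.

If $m_{F(z)}=0$ almost everywhere, then $F$ takes values almost everywhere in the separable space $X_0$. All the functions $\|F(\cdot)-x\|$ are measurable, so $F$ is Bochner measurable. It has the required Fourier coefficients.

(b) By dominated convergence, the Fourier coefficient of $c_\gamma\circ F$ at $h$ is $c_\gamma\big((\widehat{F_t}(h))_t\big)=0$. ∎

## 5. Proof of Theorem B

By (2), it suffices to treat $p=2$ in (ii) and $p=1$ in (i). In each case take $F$ from Lemma 4(a). We must show that $m_{F(z)}=0$ almost everywhere.

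### Part (ii)

The argument is in the spirit of Wiener's $L^2$ gap theorem. Fix a node $u$ and put

$$\Phi_n=\sum_{t\in[u],\,|t|=n}|F_t|^2.$$

The proof of Lemma 3 gives $\Phi_n\le3\|F\|^2$. Hence $\Phi_n\to m_{F(\cdot)}([u])$ in $L^1(G)$. For $d\ne0$, Parseval's identity gives

$$\widehat{\Phi_n}(h_d)=\sum_{\lambda_i-\lambda_j=d}\ \sum_{t\in[u],\,|t|=n}a_i(t)\overline{a_j(t)}.$$

The outer sum is finite. Since $a_i,a_j\in X_0$, each inner sum tends to $0$ by (4) and Cauchy–Schwarz. Thus $m_{F(z)}([u])$ is almost everywhere constant.

There are countably many cones, so $m_{F(z)}$ equals one fixed purely atomic measure almost everywhere. By Lemma 4(b) this measure has no atoms. Hence it is zero.

### Part (i)

Here $G=\mathbb T^{\mathbb N}$, and every $F_t$ has spectrum in $\prod_j\{0,\dots,N_j\}$ for some finite $N_j$. Write $z=(w,y)$ with $w\in\mathbb T^n$. We make two observations.

**(O1)** *For almost every $w$, the function $F(w,\cdot)$ is admissible, with the same degree bounds in the remaining variables.* Indeed, its Fourier coefficient at $\beta$ is the finite sum $\sum_\alpha w^\alpha a_{(\alpha,\beta)}\in X_0$.

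**(O2)** *For almost every $y$ and every clopen $S\subset B$, the function $w\mapsto\nu_{F(w,y)}(S)$ agrees almost everywhere with an analytic polynomial.*

To see this, write coordinatewise $F(w,y)=\sum_\alpha w^\alpha x_\alpha(y)$, a finite sum, valid for almost every $w$. The vectors $(w^\alpha)_\alpha$, with $w$ in any set of full measure, span their finite-dimensional ambient space. So each $x_\alpha(y)$ is a linear combination of values of $F$ and belongs to $\widetilde X$. By linearity of $c_\gamma$,

$$\nu_{F(w,y)}(S)=\sum_{\alpha,\alpha'}w^{\alpha+\alpha'}\sum_{\gamma\in S}c_\gamma(x_\alpha(y))\,c_\gamma(x_{\alpha'}(y)).$$

The inner sums converge absolutely by Lemma 3. This proves (O2).

Suppose that $m_{F(z)}\ne0$ on a set of positive measure. We shall produce an analytic polynomial too close to a nonconstant indicator function. Put $\eta=e^{-9}$, and let $\mathbb P$ denote Haar measure.

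*Step 1: isolating one atom.* Suppose $c_\gamma(F(z))\neq0$. Choose a small cone $C$ containing $\gamma$, and $a\in\mathbb Q+i\mathbb Q$ close to $c_\gamma(F(z))^{-2}$. Then $a\nu_{F(z)}|_C$ is within $\eta^2$ of $\delta_\gamma$ in variation norm.

There are countably many pairs $(C,a)$. So we can fix one for which, with $\omega_z=a\nu_{F(z)}|_C$, the set

$$\Omega=\{z:\ \|\omega_z-\delta_{\gamma(z)}\|\le\eta^2\text{ for some }\gamma(z)\in B\}$$

has positive measure.

These objects are measurable. By (4), $z\mapsto\omega_z$ is weak* measurable, and $\Omega$ is the preimage of a weak* compact set. On $\Omega$, for clopen $S$, we have $\gamma(z)\in S$ if and only if $|\omega_z(S)|>1/2$.

*Step 2: making $\Omega$ almost everything.* Define $r(z)=\eta$ on $\Omega$ and $r(z)=1+\|\omega_z\|^{1/2}$ off $\Omega$. By Lemma 3, $r\in L^1$. By martingale convergence, for some $n$ we have $\int r(w,y)\,dy<2\eta$ on a set of $w\in\mathbb T^n$ of positive measure.

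Fix such a $w$ satisfying (O1), and replace $F$ by $F(w,\cdot)$. We may thus assume $\int r<2\eta$. In particular, $\mathbb P(\Omega)>1-2\eta$.

*Step 3: the contradiction.* If $z\in\Omega$ and $\gamma(z)=\gamma$, then $c_\gamma(F(z))\ne0$. By Lemma 4(b), the distribution of $\gamma(z)$ on $\Omega$ therefore has no atoms. So there is a clopen $S\subset B$ for which both $\Omega\cap\{\gamma(z)\in S\}$ and $\Omega\cap\{\gamma(z)\notin S\}$ have measure greater than $1/3$.

Put $q_0(z)=\omega_z(S)$ and $q_1=1-q_0$. Since $|q_i|^{1/2}\le1+r$,

$$\mathbb P(|q_i|\le\eta^2)>\tfrac13,\qquad\int|q_i|^{1/2}<2\qquad(i=0,1).\tag{5}$$

By reverse martingale convergence and Kolmogorov's zero–one law, for almost every fixed tail and all sufficiently large $n$, the inequalities (5) hold with respect to the first $n$ variables alone. By (O2), we obtain analytic polynomials $Q_0,Q_1$ on $\mathbb T^n$ that satisfy (5) and $Q_0+Q_1=1$. Jensen's inequality gives

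$$\tfrac12\log|Q_i(0)|\le\int_{\mathbb T^n}\log|Q_i|^{1/2}\le\tfrac13\log\eta+2=-1.$$

Hence $1\le|Q_0(0)|+|Q_1(0)|\le2e^{-2}$, a contradiction. ∎

## 6. The absence of $c_0$ does not suffice for squarefree series

**Proposition 5.** *For $\Lambda=\{0,1\}^{(\mathbb N)}$ there is $Y\in\mathscr N$ with $Y\notin\mathscr C_\infty(\lambda(\Lambda))$.*

*Proof.* Let $E\subset C(\mathbb T^{\mathbb N})$ be the subspace of functions with spectrum in $\Lambda$. We construct peak functions in $E$ to which (T4) applies. This use of (T4) follows the representation theory of tame systems [GM].

*Step 1: the functions.* Let $\varphi(w)=\exp(-\sqrt{1-w})$, with the principal square root. It belongs to the disc algebra and is bounded away from $0$.

Expand $(m^{-1}\sum_{j\le m}z_j)^l$ and delete the terms with a repeated index. This changes the function by at most $l^2/m$ on $\mathbb T^m$, and the result has degree at most one in each variable.

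Approximating $\varphi$ by polynomials, we can therefore choose disjoint finite sets $I_k\subset\mathbb N$ and polynomials $q_k\in E$, depending only on the variables in $I_k$, such that

$$q_k(z)=\varphi(\langle z,\mathbf1\rangle_k)(1+r_k(z)),\qquad\|r_k\|_\infty\le2^{-k-1}.$$

Here $\langle z,\zeta\rangle_k=|I_k|^{-1}\sum_{j\in I_k}z_j\bar\zeta_j$.

Put $s_k(z,\zeta)=\sqrt{1-\langle z,\zeta\rangle_k}$ and $R_n=\prod_{k\le n}(1+r_k)$. The continuous functions $R_n$ converge uniformly, and $|R_n|\ge1/2$. Also $|\arg s_k|\le\pi/4$. The functions

$$H_{n,\zeta}(z)=\prod_{k\le n}q_k(z\bar\zeta)=R_n(z\bar\zeta)\exp\Big(-\sum_{k\le n}s_k(z,\zeta)\Big),\qquad n\ge1,\ \zeta\in\mathbb T^{\mathbb N},$$

form a bounded subset $W$ of $E$.

*Step 2: an inequality.* We claim that

$$|s_k(z,\xi)-s_k(\zeta,\xi)|\le3|s_k(z,\zeta)|.\tag{6}$$

Write $a=s_k(z,\xi)$, $b=s_k(\zeta,\xi)$ and $d=|s_k(z,\zeta)|$. In the seminorm of $\langle\cdot,\cdot\rangle_k$ we have $\|z-\zeta\|\le\sqrt2d$ and $\|\xi-\zeta\|\le\sqrt2|b|$. Hence

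$$|a^2-b^2|\le|\langle z-\zeta,\zeta\rangle_k|+|\langle z-\zeta,\xi-\zeta\rangle_k|\le d^2+2d|b|.$$

Since $\operatorname{Re}(a\bar b)\ge0$, we have $|a+b|\ge\max(|a-b|,|b|)$. If $|a-b|>d$, dividing by $|a+b|$ gives $|a-b|\le3d$. This proves (6).

*Step 3: weakly Cauchy subsequences.* Consider a sequence $H_{n_i,\zeta^i}$. Passing to a subsequence, assume $\zeta^i\to\zeta$. If $(n_i)$ has a constant subsequence, we get uniform convergence along it. Otherwise we may assume

$$n_i\to\infty,\qquad\exp\Big(-\sum_{k\le n_i}s_k(\zeta,\zeta^i)\Big)\ \text{converges}.$$

Fix $z$. If $\sum_k|s_k(z,\zeta)|=\infty$, then $H_{n_i,\zeta^i}(z)\to0$, by Fatou's lemma and $\operatorname{Re}s_k\ge|s_k|/\sqrt2$. If that sum is finite, (6) and dominated convergence give

$$\sum_{k\le n_i}\big(s_k(z,\zeta^i)-s_k(\zeta,\zeta^i)\big)\longrightarrow\sum_ks_k(z,\zeta),$$

so $H_{n_i,\zeta^i}(z)$ again converges. A bounded pointwise convergent sequence of continuous functions on a compact space is weakly Cauchy.

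*Step 4: the series.* Take $Z$ and $J$ from (T4), and put $Y=Z^*$. By (T1), $Y\in\mathscr N$. Define $a_\alpha\in Y$ by $a_\alpha(u)=\widehat{Ju}(\alpha)$, and let $D$ be the series with these coefficients. Its Riesz means, evaluated at $u\in Z$, are $(Ju)*\mu_x$. By (F3), $D\in\mathcal H_\infty^+(\lambda(\Lambda),Y)$.

Suppose a Bochner function $f$ represents $D$. As $Z$ is separable, for almost every $z$ we have $f(z)(u)=Ju(z)$ for all $u\in Z$.

The random variables $s_k(z,\zeta)$ are independent, and $|s_k|\ge1$ whenever $\operatorname{Re}\langle z,\zeta\rangle_k\le0$. That event has probability at least $1/2$. So $\sum_k|s_k(z,\zeta)|=\infty$ for almost every pair $(z,\zeta)$. Consequently, for almost every pair,

$$\|f(z)-f(\zeta)\|\ge\sup_n|H_{n,\zeta}(z)-H_{n,\zeta}(\zeta)|\ge\tfrac12.$$

But a Bochner measurable function maps some set of positive measure into a set of diameter less than $1/2$. This is a contradiction. ∎

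**End of the proof of Theorem A.** In case (a), $\lambda$ contains a dilate of $(n)$, for which $\mathscr C_p=\mathscr A$ [BD]. Apply (1). Case (b) was proved in Section 3.

In case (c), $\Lambda$ is divisor-closed and contains no ray, so every coordinate is bounded on $\Lambda$. By Theorem B(i), $X_0\in\mathscr C_p(\lambda)\setminus\mathscr A$.

An infinite chain in $\Lambda$ must then involve an infinite set $I$ of coordinates. By divisor-closedness, $\Lambda$ contains every finitely supported $0$–$1$ vector on $I$. Proposition 5, applied to this subfrequency, and (2) give a space in $\mathscr N\setminus\mathscr C_p(\lambda)$. ∎

## 7. Dependence on $p$

For $p<2$, polynomials with disjoint spectra can all approximate the same unimodular function. The device of rotating a coefficient and taking tensor powers is related to the construction of concentrated gap polynomials by Bonami and Révész [BR].

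**Lemma 6.** *Let $m\ge2$, $1\le p<2$ and $\varepsilon>0$. There are a continuous $u:\mathbb T\to\mathbb T$ and polynomials $g_0,\dots,g_{m-1}$, with pairwise disjoint spectra in $\{1,2,\dots\}$, such that $\|g_j-u\|_p<\varepsilon$ for all $j$.*

*Proof.* Put $\zeta=e^{2\pi i/m}$ and

$$w(z)=\frac{z-1/2}{1-z/2},\qquad w_r=w+(\zeta^r-1)w(0)\quad(0\le r<m).$$

Thus $w_r$ is obtained by rotating the constant coefficient of $w$, and $\|w_r\|_2=1$. For $r\ne0$, $|w_r|$ is not constant on $\mathbb T$, so $\|w_r\|_p<1$.

On $\mathbb T^n$ define

$$W_r(y)=\prod_{i\le n}w_r(y_i),\qquad G_j=\sum_{r=0}^{m-1}\zeta^{-rj}W_r.$$

If $N(\alpha)$ counts the zero coordinates of $\alpha\in\mathbb N_0^n$, then $\widehat{W_r}(\alpha)=\zeta^{rN(\alpha)}\widehat{W_0}(\alpha)$. So $G_j$ has spectrum in $\{\alpha:N(\alpha)\equiv j\bmod m\}$. Moreover $|W_0|=1$, and for large $n$,

$$\|G_j-W_0\|_p\le\sum_{r\ne0}\|w_r\|_p^n<\varepsilon.$$

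Truncate the Taylor series of the $G_j$, keeping these strict inequalities. Then substitute $y_i=z^{L^i}$. For large $L$ the spectra remain disjoint. The inequalities also persist, since

$$\int_{\mathbb T}\Phi(z^L,\dots,z^{L^n})\,dz\longrightarrow\int_{\mathbb T^n}\Phi$$

for every continuous $\Phi$, as one checks on characters. Finally, multiply all the functions by $z$. ∎

**Proof of Theorem C.** We may assume that $\kappa_n$ increases to infinity.

*Step 1: the frequency.* For $k\ge1$, apply Lemma 6 with $m=2k+1$, exponent $2-1/k$ and $\varepsilon=1/(k+1)$. Call the resulting functions $u_k$ and $g_{k,j}$, $|j|\le k$. Put

$$U_k(z)=u_k(z^{L_k}),\qquad\Lambda_k=\bigcup_{|j|\le k}\big(j+L_k\operatorname{spec}g_{k,j}\big).$$

Because the spectra are disjoint, distinct elements of $\Lambda_k$ differ by at least $L_k-2k$. Also $\min\Lambda_k\ge L_k-k$, and $|\Lambda_k|$ does not depend on $L_k>2k$.

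Choose the integers $L_k$ successively so large that $\min\Lambda_{k+1}>2\max\Lambda_k$ and the enumeration $\lambda$ of $\bigcup_k\Lambda_k$ satisfies $\lambda_{n+1}-\lambda_n\ge\kappa_n$.

Let $\mathcal P_k(Z)$ denote the $Z$-valued polynomials with spectrum in $\Lambda_k$. For every Banach space $Z$, every $1\le p<2$ and every $\phi\in L^p(\mathbb T,Z)$,

$$\operatorname{dist}_{L^p}\big(U_k\phi,\mathcal P_k(Z)\big)\longrightarrow0.\tag{7}$$

For $\phi=z^jx$, use the polynomial $z^jg_{k,j}(z^{L_k})x$. The general case follows by linearity and density, since $|U_k|=1$.

*Step 2: ARNP is necessary for $p<2$.* Let $X\notin\mathscr A$ and $1\le p<2$. By (T3), there is an $L^1$-bounded analytic martingale $f_n=\sum_{i\le n}\theta_iv_i$ that diverges with positive probability.

We may assume it is uniformly bounded. To see this, replace $v_i$ by $0$ from the first index at which $\|f_{i-1}\|+\|v_i\|>M$. This condition depends only on $\theta_1,\dots,\theta_{i-1}$, so the result is an analytic martingale bounded by $M$. By Doob's inequality, it agrees with the original with probability tending to $1$ as $M\to\infty$.

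We choose $k_1<k_2<\cdots$ inductively, writing $\Theta_i(z,\theta)=\theta_iU_{k_i}(z)$. Given $k_1,\dots,k_{i-1}$, apply (7) with $Z=L^p(\mathbb T^{\mathbb N},X)$ to $\phi=\theta_iv_i(\Theta_1,\dots,\Theta_{i-1})$. We obtain $k_i$ and $P_i\in\mathcal P_{k_i}(Z)$ with

$$\big\|P_i-\Theta_iv_i(\Theta_1,\dots,\Theta_{i-1})\big\|_{L^p(\mathbb T\times\mathbb T^{\mathbb N},X)}\le2^{-i}.\tag{8}$$

For each fixed $z$, the map $\theta\mapsto\Theta(z,\theta)$ preserves Haar measure. Therefore $f_n(\Theta)$ is uniformly bounded and diverges on a subset of $\mathbb T\times\mathbb T^{\mathbb N}$ of positive measure. By (8), the sum of the pointwise norms of the errors belongs to $L^p$.

By Fubini's theorem, we can thus fix $\theta$ such that the polynomials

$$S_n(z)=\sum_{i\le n}P_i(z,\theta)$$

are bounded in $L^p(\mathbb T,X)$ and diverge on a set of positive measure.

Let $D$ be the $\lambda$-series whose successive blocks are the $P_i(\cdot,\theta)$. Each Riesz mean of $D$ equals $S_n*\mu_x$ for large $n$. So $D\in\mathcal H_p^+(\lambda,X)$ by (F3).

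Suppose $D$ were represented by $f\in L^1(\mathbb T,X)$. Since $\min\Lambda_{k+1}>2\max\Lambda_k$, each $S_n$ would be a de la Vallée Poussin mean of $f$. These means converge to $f$ at every Lebesgue point, which is a contradiction. Thus $X\notin\mathscr C_p(\lambda)$, and $\mathscr C_p(\lambda)=\mathscr A$.

*Step 3: the range $p\ge2$.* By Theorem B(ii), $X_0\in\mathscr C_p(\lambda)\setminus\mathscr A$. By (1) and (T2), $Y=L^1(\mathbb T,X_0)$ belongs to $\mathscr N$.

Step 2 gives $D=\sum a_ne^{-\lambda_ns}\in\mathcal H_1^+(\lambda,X_0)\setminus\mathcal H_1(\lambda,X_0)$. Let $\widetilde D$ have coefficients $\tilde a_n\in Y$, where $\tilde a_n(w)=a_nw^{\lambda_n}$. For summable scalars $(t_n)$ and every $z\in\mathbb T$, rotation invariance gives

$$\Big\|\sum t_n\tilde a_nz^{\lambda_n}\Big\|_Y=\Big\|\sum t_na_nw^{\lambda_n}\Big\|_{L^1(\mathbb T,X_0)}.$$

Hence $\widetilde D\in\mathcal H_\infty^+(\lambda,Y)$ and $\|\widetilde D_\sigma-\widetilde D_{\sigma'}\|_1=\|D_\sigma-D_{\sigma'}\|_1$. Since $D\notin\mathcal H_1(\lambda,X_0)$, these translates are not Cauchy as $\sigma,\sigma'\to0$. By (F2), $\widetilde D\notin\mathcal H_1(\lambda,Y)$. So $Y\notin\mathscr C_\infty(\lambda)$, and (2) completes the proof. ∎
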